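\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\pt{\partial}
\def\ve{\varepsilon}
\def\R{\mathbb{R}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cW{\mathcal{W}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Exact finite amplitude waves after a slow passage through resonance
in the well-posed and ill-posed Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Boussinesq equation with a small force of slowly varying
frequency has an exact solution which crosses the resonance on the zero
harmonic and leaves it as two waves of finite amplitude. The solution has a
complete asymptotic expansion, uniform up to any slow time before the waves
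break. The phase of the force may depend on both slow variables, the resonance
may have any finite order, and the dispersion may have either sign. In
particular the ill-posed equation is covered, with no assumption of
analyticity. For positive dispersion and a linear sweep of the frequency we
also prove that the generated step persists for all time.
\end{abstract}

\section*{Introduction}

Long weakly nonlinear waves on shallow water, in elastic rods and in lattices
are modelled by the Boussinesq equation. We study it under a small oscillating
force,
\begin{equation}
U_{tt}-U_{xx}+a(U_x^2)_x+\ve\gamma U_{xxxx}
=\ve^2 f(\ve x)\exp\{iS(\ve^2x,\ve^2t)/\ve^2\}+\mathrm{c.c.}
\label{bouss}
\end{equation}
Here $0<\ve\ll1$, and $a,\gamma$ are real. The sign $\gamma<0$ is the one that
occurs for water waves. For this sign short waves grow arbitrarily fast and the
Cauchy problem is ill-posed.

Gorbatova, Kiselev and Glebov \cite{GKG} considered the phase
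$S=(\ve^2t)^2/2$. They matched the first terms of three formal expansions and
found that forced oscillations of order $\ve^2$ turn into two waves of order
one, governed by Hopf equations. They left open the treatment of more general
phases, the construction of the infinite series, and the justification. Matched
expansions in the sense of \cite{Ilin} were built for related resonance
problems in \cite{KGL,GK,GKT}.

The rigorous theory of long waves deals with the unforced equation of the
well-posed sign. The KdV approximation is studied in \cite{Sch,WW} and
recently in \cite{HJ,HG}. The Hopf approximation is justified by energy
estimates in \cite{BDS}. For the ill-posed sign, Charlier and Lenells \cite{CL}
solve the unforced equation by inverse scattering, a method which does not
allow for the force in (\ref{bouss}). On a circle, where the spectrum is
discrete, quasi-periodic solutions are obtained from approximate ones in
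\cite{LS}, and forced periodic solutions are found in \cite{CZ}. We know of no
justification of the asymptotics of \cite{GKG} for either sign.

In this paper we answer the three questions of \cite{GKG} for every real
$\gamma$. The main difficulty is the case $\gamma<0$, where the energy is
indefinite. We show that the linearized operator still has a right inverse on
the whole time interval, with a norm bounded by a power of $1/\ve$. The proof
uses a multiplier with an increasing spatial weight, an idea that goes back to
Morawetz \cite{Mor} and Kato \cite{Kato}, and the classical duality argument for
solvability \cite{Hor}. The weight is adapted to the three lines that carry the
force and the two waves. We also treat degenerate resonances, where the same
small force generates an amplitude that is unbounded as $\ve\to0$.

Section 1 states the results and Section 2 gives examples. Sections 3, 4 and 5
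construct the forced oscillations, the solution in the resonance layer and the
outgoing waves, and join them into one series. Section 6 justifies the series.
Section 7 follows the solution after the waves break.

\section{Main result}

Put $X=\ve x$, $T=\ve t$, $\xi=\ve^2x$, $\tau=\ve^2t$ and
$\Box=\pt_T^2-\pt_X^2$. Equation (\ref{bouss}) becomes
\begin{equation}
P(U):=\Box U+\ve a(U_X^2)_X+\ve^3\gamma U_{XXXX}=F,\qquad
F=f(X)e^{iS(\xi,\tau)/\ve^2}+\mathrm{c.c.}
\label{eq}
\end{equation}
We write $\br{y}=(1+y^2)^{1/2}$, and $\nabla^n$ for the derivatives of order $n$
in $X,T$. Constants never depend on $\ve$. The symbol $O(\ve^\infty)$ means
$O(\ve^n)$ for every $n$.

The amplitude $f$ is a complex Schwartz function. The phase $S$ is real and
smooth on $\R\times I$, where $I\ni0$ is an open interval. Each derivative of
$S$ grows at most polynomially in $\xi$, locally uniformly in $\tau$. The
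frequency and the wave number of the force are
$$
\omega(\tau)=S_\tau(0,\tau),\qquad k(\tau)=S_\xi(0,\tau).
$$
We assume a resonance of order $m\ge1$ on the zero harmonic:
\begin{equation}
\begin{gathered}
\text{$\omega+k$ and $\omega-k$ have zeros of exact order $m$ at $\tau=0$}\\
\text{and no other zeros in $I$.}
\end{gathered}
\label{res}
\end{equation}
The resonance layer has width $\mu$ in $\tau$ and width $\ell$ in $T$, and the
function $\nu$ measures the distance from the resonance:
$$
\mu=\ve^{1/m},\qquad \ell=\mu/\ve,\qquad \nu(T)=\br{T/\ell}^m .
$$

Let $\chi\in C_0^\infty(I)$ be equal to $1$ near $0$. Define the profiles of the
outgoing waves and their common height by
\begin{equation}
V_0^\pm(\zeta)=\frac12\int\chi(\ve s)F\big(\pm(\zeta-s),s\big)\,ds,\qquad
h=\int V_0^\pm\,d\zeta=\frac12\iint\chi F\,dX\,dT .
\label{prof}
\end{equation}
The profiles evolve by the Hopf equations
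\begin{equation}
\pt_\tau V^\pm\pm aV^\pm\pt_\zeta V^\pm=0,\qquad V^\pm|_{\tau=0}=V_0^\pm,
\qquad v^\pm(\zeta,\tau)=\int_{-\infty}^\zeta V^\pm(z,\tau)\,dz .
\label{hopf}
\end{equation}
(In \cite{GKG} both equations are printed with the plus sign. The calculation in
Section 5.2 gives opposite signs.) The breaking time $\tau_*$ is given by
$$
1/\tau_*=\limsup_{\ve\to0}\,\max_\pm\,\sup_\zeta\big(\mp a\,\pt_\zeta V_0^\pm\big).
$$
We show in Section 4 that $0<\tau_*\le\infty$ and that $\tau_*$ does not depend
on $\chi$.

Fix $\tau_-<0<\tau_+$ in $I$, and take $\chi$ supported in $(\tau_-,\tau_+)$.
Put $T_\pm=\tau_\pm/\ve$ and $\Pi=\R\times[T_-,T_+]$. Finally, let
$$
(\Box^{-1}G)(X,T)=\frac12\int_{T_-}^T\int_{X-T+s}^{X+T-s}G(y,s)\,dy\,ds,\qquad
u=\frac{\ve^2F}{k(\tau)^2-\omega(\tau)^2}.
$$

\begin{theorem}\label{T1}
Let $a$ and $\gamma$ be any real numbers, let (\ref{res}) hold, and let
$\tau_+<\tau_*$. For all small $\ve$ equation (\ref{eq}) has a real smooth
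solution $U$ in $\Pi$ with the following properties. The estimates are uniform,
and $n$ is arbitrary.
\begin{enumerate}
\item[(i)] Before the resonance, for $T\le-\ell$,
$$
U=u+O\big(\nu^{-3}+\ell\nu^{-n}+\mu\nu^{-2}\big).
$$
\item[(ii)] In the whole strip, including the resonance layer,
$$
U=\Box^{-1}F+\sum_\pm\big[v^\pm(T\pm X,\max(\tau,0))-v^\pm(T\pm X,0)\big]+O(\mu).
$$
\item[(iii)] After the resonance, for $T\ge\ell$,
$$
U=v^+(T+X,\tau)+v^-(T-X,\tau)-h+u+O\big(\nu^{-3}+\ell\nu^{-n}+\mu\big).
$$
\item[(iv)] For every $N$ the partial sum $U_N$ of the series (\ref{series})
satisfies
$$
\|U-U_N\|_{C^2(\Pi)}\le C_N\,\mu^{N+1}.
$$
\end{enumerate}
\end{theorem}

The classical solutions of (\ref{hopf}) end at the breaking time, so the
theorem covers every closed interval of slow time on which they stay uniformly
smooth. For $\gamma>0$ the step between the two waves survives the breaking.

\begin{theorem}\label{T2}
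Let $\gamma>0$ and $S=\tau^2/2$. The solution of Theorem \ref{T1} extends to all
$T\ge T_-$. For $T_+\le T<\infty$ it satisfies
$$
\frac1T\int_{-2T}^{2T}\big|U(X,T)-h_0\mathbf 1_{\{|X|<T\}}\big|\,dX\le C\ve,
\qquad h_0=\sqrt{2\pi}\,\mathrm{Re}\Big(e^{i\pi/4}\int f\,dX\Big),
$$
with $C$ independent of $T$.
\end{theorem}

\section{Examples}

{\it The linear sweep.} For $S=\tau^2/2$ we have $m=1$, $\mu=\ve$ and $\ell=1$.
Statement (i) reads $U=-\ve^2\tau^{-2}F+O(\ve^3|\tau|^{-3})$. Repeated
integration by parts removes the cutoff in (\ref{prof}) and gives
$$
V_0^\pm(\zeta)=\mathrm{Re}\int f(\pm y)e^{i(\zeta-y)^2/2}\,dy+O(\ve^\infty),
\qquad h=h_0+O(\ve^\infty).
$$
This is the case of \cite{GKG}. Statement (ii) describes it with a uniform
error $O(\ve)$.

{\it A phase depending on both variables.} Suppose that $S_\xi=S_\tau=0$ and
$S_{\tau\tau}^2\ne S_{\xi\tau}^2$ at the origin. Then (\ref{res}) holds with
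$m=1$ on some interval $I$. For a quadratic form one can take $I=\R$.

{\it A degenerate passage.} Let $S=\tau^{m+1}/(m+1)$. The substitution
$T=\ve^{-(m-1)/(m+1)}s$ in (\ref{prof}) and integration by parts give
$$
h=\ve^{-\frac{m-1}{m+1}}\,\mathrm{Re}\Big(\int e^{is^{m+1}/(m+1)}ds\int f\,dX\Big)
+O(\ve^\infty).
$$
By (iii), $U=h+O(\mu)$ on compact subsets of $\{|\xi|<\tau\le\tau_+\}$. The
integral in $s$ is not zero. Thus for $m=2$ and generic $f$ a force of order
$\ve^2$ produces an amplitude of order $\ve^{-1/3}$.

\section{The first external expansion}

In this section we construct the forced oscillations to all orders.

\subsection{Equations for coefficients}

Put $\Omega(T)=\omega(\ve T)/\ve$ and $K(T)=k(\ve T)/\ve$. All derivatives of
$\Omega$ and $K$ of positive order are bounded in $\Pi$. By (\ref{res}),
\begin{equation}
C^{-1}|T/\ell|^m\le|\Omega\pm K|\le C|T/\ell|^m,\qquad 1\le\nu\le C/\ve .
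\label{ell}
\end{equation}
Let $\theta=S(0,\ve T)/\ve^2+K(T)X$, so that $\theta_X=K$ and
$\theta_T=\Omega+K'X$.

Denote by $\Sigma^p$ the class of smooth functions $A(X,T;\ve)$ in $\Pi$ with
$$
|\nabla^nA|\le C_{n,n'}\br{X}^{-n'}\nu^p\qquad\text{for all }n,n'\ge0,
$$
and put $\Sigma^{-\infty}=\bigcap_p\Sigma^p$. Let $\cE^p$ consist of the finite
sums of terms $Ae^{ij\theta}$ with $A\in\Sigma^p$ and integer $j\ne0$. From
(\ref{ell}) we get
\begin{equation}
\nabla\cE^p\subset\cE^{p+1},\quad \ve\cE^p\subset\cE^{p-1},\quad
\cE^p\cE^{p'}\subset\cE^{p+p'}+\Sigma^{p+p'},\quad
e^{ij\theta}\Sigma^{-\infty}\subset\Sigma^{-\infty}.
\label{rules}
\end{equation}
By Taylor's formula $S/\ve^2=\theta+X^2\widetilde S(\ve X,\ve T)$, where the
derivatives of $\widetilde S$ grow at most polynomially. Hence $F\in\cE^0$. All
classes in this paper are closed under conjugation, so for real right-hand
sides we take real solutions.

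Fix a smooth function $\psi$ with $0\le\psi\le1$, equal to $0$ on $[-1/2,1/2]$
and to $1$ outside $(-1,1)$.

\begin{lemma}\label{L1}
Let $A\in\Sigma^0$ and $j\ne0$. There is $B\in\Sigma^{-2}$, supported in the
support of $A$, such that
$\Box(Be^{ij\theta})-Ae^{ij\theta}\in\Sigma^{-\infty}$. For $|T|\ge\ell$ we have
$B=A/(j^2(K^2-\Omega^2))+O(\nu^{-3})$.
\end{lemma}

\begin{proof}
We have $e^{-ij\theta}\Box(Be^{ij\theta})=j^2(K^2-\Omega^2)B+DB$, where
$$
D=\Box+2ij(\theta_T\pt_T-K\pt_X)+ij\theta_{TT}-j^2\big(2\Omega K'X+(K'X)^2\big)
$$
maps $\Sigma^p$ to $\Sigma^{p+1}$. By (\ref{ell}), multiplication by
$\Gamma=\psi(T/\ell)/(j^2(K^2-\Omega^2))$ maps $\Sigma^p$ to $\Sigma^{p-2}$. Put
$$
B_0=\Gamma A,\qquad B_{n+1}=-\Gamma DB_n,\qquad\text{so that }B_n\in\Sigma^{-2-n}.
$$
The sum $B_0+\dots+B_N$ leaves the error
$$
(\psi(T/\ell)-1)\Big(A-\sum_{n<N}DB_n\Big)+DB_N\in\Sigma^{-1-N}.
$$
As in Borel's lemma, let $B=B_0+\sum_{n\ge1}\psi(T/(R_n\ell))B_n$. On the support
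of the $n$-th term $\nu\ge R_n/2$. So we can choose $R_n\ge1$, independent of
$\ve$, such that the first $n$ seminorms of this term in $\Sigma^{-1-n}$ are at
most $2^{-n}$. Then $B-\sum_{n\le N}B_n\in\Sigma^{-3-N}$ for every $N$, and the
lemma follows from (\ref{rules}).
\end{proof}

\subsection{The forced oscillations}

Apply Lemma \ref{L1} separately to $\chi(\ve T)F$ and to $(1-\chi(\ve T))F$:
\begin{equation}
\chi F=\Box Z'+G_0,\qquad (1-\chi)F=\Box Z''+G'',\qquad Z_0=Z'+Z''\in\cE^{-2}.
\label{split}
\end{equation}
Here $G_0\in\Sigma^{-\infty}$. On the support of $1-\chi$ we have
$\nu\ge1/(C\ve)$, so $G''\in\ve^n\Sigma^{-\infty}$ for every $n$. Moreover,
\begin{equation}
Z_0=u+O(\nu^{-3}),\qquad |T|\ge\ell .
\label{Z0}
\end{equation}
The function $G_0$ is the resonant part of the force.

\section{The internal expansion}

In this section we find the linear response $w_0=\Box^{-1}G_0$ and its
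behaviour on both sides of the layer. The functions $G_0$ and $Z'$ vanish near
$T=T_\pm$, and we extend them by zero.

\subsection{The outgoing profiles}

The integral of $\Box Z'=(\pt_T-\pt_X)(\pt_T+\pt_X)Z'$ along a line
$T\pm X=\zeta$ is zero. Therefore
$$
V_0^\pm(\zeta)=\frac12\int G_0\big(\pm(\zeta-s),s\big)\,ds .
$$
Since $\ell\ge1$, we have $\br{\zeta/\ell}\le C\br{s/\ell}\br{\zeta-s}$, and hence
\begin{equation}
|\pt_\zeta^nV_0^\pm|\le C_{n,n'}\br{\zeta/\ell}^{-n'} .
\label{V0}
\end{equation}
In particular $\tau_*>0$. The same argument, applied to the difference of two
cutoffs, shows that a change of $\chi$ changes $V_0^\pm$ and its derivatives by
$O(\ve^\infty)$. So $\tau_*$ does not depend on $\chi$.

\subsection{Asymptotics outside the layer}

The value $w_0(X,T)$ is half of the integral of $G_0(y,s)$ over the
intersection of the half-planes $s\pm y<T\pm X$. As in \cite{GKG}, inclusion and
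exclusion give
\begin{equation}
w_0=v^+(T+X,0)+v^-(T-X,0)-h+r,\qquad
r=\frac12\iint_{|y-X|<s-T}G_0\,dy\,ds .
\label{incl}
\end{equation}
From $G_0\in\Sigma^{-\infty}$ we obtain, for every $n$,
\begin{equation}
|w_0|\le C_n\ell\nu^{-n}\quad(T\le0),\qquad |r|\le C_n\ell\nu^{-n}\quad(T\ge0).
\label{tails}
\end{equation}

Let $\cC$ be the class of functions which, with all their derivatives, are
$O(\br{X/\ell}^{-n}\br{T/\ell}^{-n})$ for every $n$. Then
\begin{equation}
\nabla w_0\in\cC\ \text{ in }\{T\le0\},\qquad \nabla r\in\cC\ \text{ in }\{T\ge0\}.
\label{conc}
\end{equation}
Indeed, each derivative of $w_0$ of positive order is a sum of integrals of
derivatives of $G_0$ along the rays $y=X\pm(T-s)$, $s\le T$. If $T\le0$, then
$|T|\le|s|$ and $|X|\le|y|+|s|$ on these rays. This gives the decay, and one more
factor $\br{y}^{-2}$ makes the integral bounded. For $r$ we use the rays with
$s\ge T\ge0$.

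\section{The second external expansion}

In this section we add the nonlinear evolution of the waves and construct a
series which is valid in all of $\Pi$.

\subsection{The leading-order term}

The solutions of (\ref{hopf}) are given by
$V^\pm(z\pm a\tau V_0^\pm(z),\tau)=V_0^\pm(z)$. Since $\tau_+<\tau_*$, the
Jacobians $1\pm a\tau\pt_zV_0^\pm$ have a positive lower bound for
$0\le\tau\le\tau_+$ and small $\ve$. Hence $V^\pm$ and all their derivatives obey
the bound (\ref{V0}). Also
\begin{equation}
v^\pm_\tau=\mp\frac a2(V^\pm)^2,\qquad
v^\pm_{\tau\tau}=\frac{a^2}3\pt_\zeta(V^\pm)^3 .
\label{vtau}
\end{equation}
Let $\sigma(T)=\ve\psi(T)\max(T,0)$ and
\begin{equation}
W_0=w_0+\sum_\pm\big[v^\pm(T\pm X,\sigma(T))-v^\pm(T\pm X,0)\big].
\label{W0}
\end{equation}
Below $v^\pm$ and $V^\pm$ are evaluated at $(T\pm X,\sigma(T))$. By (\ref{incl}),
\begin{equation}
W_0=w_0\quad(T\le0),\qquad W_0=v^++v^--h+r\quad(T\ge0).
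\label{W0b}
\end{equation}

\subsection{The residual}

Put $\vartheta(T)=1/\nu(\min(T,0))$. This function is nondecreasing, and
$\ve/C\le\nu^{-1}\le\vartheta\le1$. Let
$$
|A|_n(T)=\sup_X\br{\ve X}^2\sum_{n'\le n}|\nabla^{n'}A(X,T)| .
$$
We use three classes of non-oscillating functions. The bounds are required for
every $n$.
\begin{itemize}
\item $A\in\cB$ if $|A|_n\le C_n\vartheta$.
\item $W\in\cW$ if $\nabla W\in\cB$ and $|W|\le C\vartheta^2$.
\item $G\in\cG$ if $|G|_n(T)+\int_{T_-}^T|G|_n\,ds\le C_n\vartheta(T)$ and
$|\Box^{-1}G|\le C\vartheta^2$.
\end{itemize}
Clearly $\cB\,\cE^p\subset\cE^p$. By (\ref{conc}), (\ref{W0b}) and the decay of
$V^\pm$ we have $\nabla W_0\in\cB$.

\begin{lemma}\label{L2}
The following inclusions hold:
$$
\ve\pt_X(\cB\cdot\cB)\subset\cG,\qquad \ve^2\pt_X\cB\subset\cG,\qquad
\ve\Sigma^{-\infty}+\ve\pt_X\cC+\ve\pt_X\Sigma^{-2}\subset\mu\cG .
$$
\end{lemma}

\begin{proof}
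We use the identity
\begin{equation}
\Box^{-1}\pt_XA=\frac12\int_{T_-}^T\big[A(X+T-s,s)-A(X-T+s,s)\big]\,ds .
\label{dal}
\end{equation}
In the first two cases $G=\pt_XA$ with $|A|_n\le C_n\ve\vartheta^2$. This is
enough, because $T_+-T_-=O(1/\ve)$ and $\vartheta$ is nondecreasing.

In the remaining cases $|G|_n\le C_n\ve\nu^{-2}$. Since $m\ge1$,
$$
\ve\int_{-\infty}^T\nu^{-2}ds\le C\mu\vartheta(T),\qquad
\ve\int_{-\infty}^T\nu^{-3}ds\le C\mu\vartheta(T)^2 .
$$
The first inequality gives the bound for the integral of $|G|_n$. The second
bounds $\Box^{-1}G$ for $G\in\ve\Sigma^{-\infty}$ and, by (\ref{dal}), for
$G\in\ve\pt_X\cC$. For $G\in\ve\pt_X\Sigma^{-2}$ formula (\ref{dal}) gives
$$
|\Box^{-1}G|\le C\ve\vartheta(T)^2\sum_\pm\int\br{X\pm(T-s)}^{-2}ds
\le C\mu\vartheta(T)^2 .
$$
\end{proof}

Substitute (\ref{W0}) into the equation and use (\ref{vtau}). On the two waves
$\pt_X=\pm\pt_\zeta$, so $2v^\pm_{\zeta\tau}=-a\pt_X(V^\pm)^2$ for both signs. Thus
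\begin{align*}
\Box W_0+\ve a(W_{0X}^2)_X-G_0
={}&a\,\pt_X\big[\ve W_{0X}^2-\sigma'\big((V^+)^2+(V^-)^2\big)\big]\\
&+\frac{a^2}3\sigma'^2\,\pt_X\big[(V^+)^3-(V^-)^3\big]
-\frac a2\sigma''\big[(V^+)^2-(V^-)^2\big].
\end{align*}
The first bracket equals $\ve w_{0X}^2$ for $T\le0$. For $T\ge0$ it equals
$$
(\ve-\sigma')\big((V^+)^2+(V^-)^2\big)-2\ve V^+V^-+\ve r_X(2V^+-2V^-+r_X).
$$
Since $\sigma'=\ve$ for $T\ge1$, this bracket lies in $\ve\cC$. The second term
lies in $\ve^2\pt_X(\cB\cdot\cB)$. The third term is supported in $0\le T\le1$
and is $O(\ve\br{X/\ell}^{-2})$ with all derivatives. Its $L^1$ norm over the
plane is $O(\mu)$, so it lies in $\mu\cG$. By Lemma \ref{L2},
\begin{equation}
\Box W_0+\ve a(W_{0X}^2)_X-G_0\in\mu\cG .
\label{res0}
\end{equation}

\subsection{Higher-order terms}

All non-oscillating corrections solve the same linear hyperbolic equation.

\begin{lemma}\label{L3}
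Let $G\in\cG$. The solution of $\Box W+2\ve a(W_{0X}W_X)_X=G$ with zero Cauchy
data at $T=T_-$ belongs to $\cW$.
\end{lemma}

\begin{proof}
Let $c_0=(1-2\ve aW_{0X})^{1/2}$ and $p^\pm=W_T\pm c_0W_X$. Then
$$
(\pt_T\mp c_0\pt_X)p^\pm=G+\frac{c_0c_{0X}\pm c_{0T}}{2c_0}\,(p^+-p^-).
$$
All derivatives of $c_0$ are $O(\ve)$, and so is the logarithmic derivative of
$\br{\ve X}^2$. Differentiate in $X$ up to $n$ times, multiply by $\br{\ve X}^2$
and integrate along the characteristics. The quantity
$Q(T)=\sup_X\br{\ve X}^2\sum_{\pm}\sum_{j\le n}|\pt_X^jp^\pm|$ satisfies
$$
Q(T)\le C_n\int_{T_-}^T(\ve Q+|G|_n)\,ds .
$$
Gronwall's inequality gives $Q\le C_n\vartheta$. The derivatives in $T$ are found
from the equations, so $\nabla W\in\cB$. Finally,
$W=\Box^{-1}[G-2\ve a(W_{0X}W_X)_X]=O(\vartheta^2)$ by Lemma \ref{L2}.
\end{proof}

\begin{lemma}\label{L4}
There are $Z_n\in\cE^{-2}$ and $W_n\in\cW$, $n\ge1$, such that the sums
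\begin{equation}
U_N=Z_0+W_0+\sum_{n=1}^N\big(\ve\mu^{n-1}Z_n+\mu^nW_n\big)
\label{series}
\end{equation}
satisfy $P(U_N)-F\in\mu^{N+1}\cG+\ve\mu^N\cE^0$ for every $N\ge0$. All $W_n$ have
zero Cauchy data at $T=T_-$.
\end{lemma}

\begin{proof}
For $N=0$ the residual consists of the expression (\ref{res0}), the term $-G''$
from (\ref{split}), and constant multiples of
\begin{gather*}
\ve^3W_{0XXXX}\in\ve\cG,\qquad \ve^3Z_{0XXXX}\in\ve^3\cE^2\subset\ve\cE^0,\\
\ve(Z_{0X}W_{0X})_X\in\ve\cE^0,\qquad
\ve(Z_{0X}^2)_X\in\ve\cE^{-1}+\ve\pt_X\Sigma^{-2}.
\end{gather*}
The claim follows from Lemma \ref{L2} and $\ve\le\mu$.

Suppose that $P(U_N)-F=\mu^{N+1}G+\ve\mu^NH$ with $G\in\cG$ and $H\in\cE^0$. By
Lemma \ref{L1} choose $Z_{N+1}$ with $G'=\Box Z_{N+1}+H\in\Sigma^{-\infty}$. Let
$W_{N+1}$ be the solution from Lemma \ref{L3} with right-hand side
$-G-(\ve/\mu)G'\in\cG$.

Write $U_N=Z+W$, where $Z$ collects the terms $Z_n$ and $W$ the terms $W_n$. Put
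$z=\ve\mu^NZ_{N+1}$ and $w=\mu^{N+1}W_{N+1}$. Then
\begin{align*}
P(U_{N+1})-F={}&\ve^3\gamma z_{XXXX}+\ve^3\gamma w_{XXXX}
+\ve a\,\pt_X\big[(2W-2W_0+w)_Xw_X\big]\\
&+2\ve a\,\pt_X\big[(Z+z)_Xw_X\big]+2\ve a\,\pt_X\big[W_Xz_X\big]
+\ve a\,\pt_X\big[(2Z+z)_Xz_X\big].
\end{align*}
We have $W-W_0\in\mu\cW$. By (\ref{rules}) and Lemma \ref{L2} the six terms lie,
in this order, in
$$
\ve^2\mu^N\cE^0,\quad \ve\mu^{N+1}\cG,\quad \mu^{N+2}\cG,\quad
\ve\mu^{N+1}\cE^0,\quad \ve^2\mu^N\cE^0,\quad \ve^2\mu^N\cE^0+\ve\mu^{N+1}\cG .
$$
Since $\ve\le\mu$, the induction is complete.
\end{proof}

It remains to sum the series. Every $Z\in\cE^{-2}$ obeys
\begin{equation}
|\nabla^nZ|\le C_n\br{X}^{-2}\nu^{n-2},
\label{Zb}
\end{equation}
and Lemma \ref{L4} gives
$|\nabla^n(P(U_N)-F)|\le C_{N,n}\mu^{N+1}\ve^{-n}\br{\ve X}^{-2}$. Let $C_N^*$ be
the largest constant in these estimates and in the definition of $\cW$, over
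terms with numbers at most $N$ and over $n\le N$. Choose $N(\ve)\to\infty$ so
slowly that $C^*_{N(\ve)}\le1/\mu$, and put $U_*=U_{N(\ve)}$. For every fixed $N$,
\begin{equation}
U_*-U_N=\ve\mu^NZ+\mu^{N+1}W,\qquad\text{where $Z$ obeys (\ref{Zb}) and }W\in\cW .
\label{sum}
\end{equation}
The residual $\rho=P(U_*)-F$ and all its derivatives are
$O(\ve^\infty)\br{\ve X}^{-2}$.

\section{Justification}

In this section we find an exact solution $U=U_*+R$ such that $R$ and all its
derivatives are $O(\ve^\infty)$ in $\Pi$. The equation for $R$ contains the
coefficient
$$
c=1-2\ve aU_{*X}.
$$
By (\ref{Zb}), (\ref{sum}) and $\nabla W_0\in\cB$,
\begin{equation}
|c-1|\le C\ve\br{\xi}^{-2},\qquad |\nabla^nc|\le C_n\ve^{2-n}\quad(n\ge1).
\label{c1}
\end{equation}

\subsection{The case $\gamma\ge0$}

Here the usual energy method applies, compare \cite{BDS}. In the original
variables $x,t$ all derivatives of $c$ are $O(\ve^2)$, and
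$$
R_{tt}-(c-2aR_x)R_{xx}+\ve\gamma R_{xxxx}=c_xR_x-\ve^2\rho .
$$
Take zero Cauchy data at $T=T_-$. For $\gamma>0$ the equation is semilinear and
a local solution is given by Duhamel's formula. For $\gamma=0$ it is a
quasilinear wave equation, and a local solution exists by
\cite[Ch.~VI]{Hor2}. Put
$$
E_n^2=\sum_{j\le n}\int\big[(\pt_x^jR_t)^2+(c-2aR_x)(\pt_x^{j+1}R)^2
+\ve\gamma(\pt_x^{j+2}R)^2\big]dx,\qquad n\ge2 .
$$
The functions $R_x$, $R_{xx}$ and $R_{xt}$ are bounded by $CE_2$. Integration by
parts and the Moser commutator inequality give, as long as $E_2\le\ve^2$,
$$
\frac{dE_n}{dt}\le C_n(\ve^2+E_2)E_n+O(\ve^\infty).
$$
The interval of $t$ has length $O(\ve^{-2})$. By Gronwall's inequality and
continuation, $R$ exists in all of $\Pi$ and $E_n=O(\ve^\infty)$ for every $n$.
We estimate $R$ itself by integrating $R_t$, and its higher time derivatives by
the equation.

The same estimate gives stability. A smooth change of the Cauchy data of size
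$O(\ve^5)$ in $H^4_x\times H^2_x$ changes $U$ by $O(\ve^3)$, which does not affect
(i)--(iii).

\subsection{The case $\gamma<0$: the linear estimate}

We carry out Sections 3--5 in a slightly wider strip, with ends
$\tau_-'<\tau_-$ and $\tau_+<\tau_+'<\tau_*$ in $I$ and the same $\chi$. We work in
the variables $\xi,\tau$. Let $\Pi'=\R\times(\tau_-',\tau_+')$, and let
$(\cdot,\cdot)$ and $\|\cdot\|$ refer to the real space $L^2(\Pi')$. The equation
for $R$ is
\begin{equation}
LR=-\ve^{-2}\rho-\ve^2a(R_\xi^2)_\xi,\qquad
L=\pt_\tau^2-\pt_\xi\,c\,\pt_\xi-\delta^2\pt_\xi^4,\qquad \delta^2=|\gamma|\ve^5 .
\label{eqR}
\end{equation}

The gradient of $c$ in these variables is of order one, but it is concentrated
near the three lines $\xi=j\tau$, $j=0,\pm1$. Indeed, (\ref{conc}), (\ref{W0b}),
(\ref{Zb}), (\ref{sum}) and the decay of $V^\pm$ give
$$
|c_\xi|+|c_\tau|\le C\Big(\mu\br{\xi}^{-2}+\sum_{j=0,\pm1}\br{(\xi-j\tau)/\mu}^{-2}\Big).
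$$
Hence there is a constant $M$, independent of $\eta$, such that for
$\mu^{1/2}\le\eta\le1$
\begin{equation}
|c_\xi|+|c_\tau|\le Mq,\qquad q=\sum_{j=0,\pm1}\br{(\xi-j\tau)/\eta}^{-2}\le3 .
\label{c2}
\end{equation}

\begin{lemma}\label{L5}
For small $\ve$ and all $\phi\in C_0^\infty(\Pi')$ we have
$\|\phi\|\le C\delta^{-1}\|L\phi\|$.
\end{lemma}

\begin{proof}
{\it Step 1: an identity.} For smooth $\alpha(\tau)$, $\beta(\xi,\tau)$ and
$b(\xi,\tau)$, integration by parts gives
\begin{align}
(L\phi,-2\alpha\phi_\tau)&=\iint\big[\alpha'(\phi_\tau^2+c\phi_\xi^2-\delta^2\phi_{\xi\xi}^2)
+\alpha c_\tau\phi_\xi^2\big],\nonumber\\
(L\phi,-2\beta\phi_\xi)&=\iint\big[\beta_\xi(3\delta^2\phi_{\xi\xi}^2-\phi_\tau^2-c\phi_\xi^2)
+2\beta_\tau\phi_\tau\phi_\xi+(\beta c_\xi-\delta^2\beta_{\xi\xi\xi})\phi_\xi^2\big],\nonumber\\
(L\phi,b\phi)&=\iint\big[b(c\phi_\xi^2-\phi_\tau^2-\delta^2\phi_{\xi\xi}^2)
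+2\delta^2b_{\xi\xi}\phi_\xi^2+\tfrac12(Lb)\phi^2\big].\label{id3}
\end{align}
Take
$$
\alpha=e^{\lambda(\tau-\tau_-')},\qquad \lambda=14(12M+1),\qquad b=2\beta_\xi-\alpha',
$$
and put $\dot\phi=\phi_\tau+\lambda\phi/2$. The choice of $b$ cancels the
indefinite term $\alpha'(c\phi_\xi^2-\delta^2\phi_{\xi\xi}^2)$. Note also that
$\iint(2\alpha'\phi_\tau^2-\frac12\alpha'''\phi^2)=\iint2\alpha'\dot\phi^2$. The
sum of the three identities is
\begin{align}
(L\phi,b\phi-2\alpha\phi_\tau-2\beta\phi_\xi)
=\iint\big[&2\alpha'\dot\phi^2-3\beta_\xi\phi_\tau^2+2\beta_\tau\phi_\tau\phi_\xi
+\delta^2\beta_\xi\phi_{\xi\xi}^2+(L\beta_\xi)\phi^2\nonumber\\
&+(c\beta_\xi+\alpha c_\tau+\beta c_\xi+3\delta^2\beta_{\xi\xi\xi})\phi_\xi^2\big].
\label{id}
\end{align}

{\it Step 2: the weight.} We need $\beta_\xi$ to dominate $\alpha c_\tau$ while
$\beta$ stays small. Let $\kappa\in C_0^\infty(\R)$, $0\le\kappa\le1$, be equal
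to $1$ for $|\xi|\le1+\max|\tau_\pm'|$. Put
$$
\beta=4M\alpha(\tau)\kappa(\xi)\sum_{j=0,\pm1}\eta\arctan\frac{\xi-j\tau}\eta
+\eta^{1/2}\arctan\xi .
$$
Where $\kappa\ne1$ we have $q\le C\eta^2\br{\xi}^{-2}$. Therefore, with constants
independent of $\eta$,
\begin{gather*}
\beta_\xi=4M\alpha q+\big(\eta^{1/2}+O(\eta)\big)\br{\xi}^{-2},\\
|\beta_\tau|\le4M\alpha q+C\eta\br{\xi}^{-2},\qquad |\beta|\le C\eta^{1/2}.
\end{gather*}
Fix $\eta$ so small that
$$
|\beta|\le1,\qquad |\beta_\tau|\le\beta_\xi,\qquad
4M\alpha q+\tfrac12\eta^{1/2}\br{\xi}^{-2}\le\beta_\xi\le(12M+1)\alpha=\alpha'/14 .
$$
Now $\alpha$ and $\beta$ are fixed and independent of $\ve$. The function
$\beta_\xi$ and all its derivatives are $O(\br{\xi}^{-2})$. Since $c$ and $c_\xi$
are bounded, $|L\beta_\xi|\le C\br{\xi}^{-2}$.

By (\ref{c2}) and $|\beta|\le\alpha$ we have
$|\alpha c_\tau+\beta c_\xi|\le M\alpha q\le\beta_\xi/4$. So for small $\ve$ the
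coefficient of $\phi_\xi^2$ in (\ref{id}) is at least $\beta_\xi/2$. Further,
$$
|2\beta_\tau\phi_\tau\phi_\xi|\le\beta_\xi\big(4\phi_\tau^2+\tfrac14\phi_\xi^2\big),
\qquad 7\beta_\xi\phi_\tau^2\le\alpha'\dot\phi^2+C\br{\xi}^{-2}\phi^2 .
$$
The integrand in (\ref{id}) is thus at least
$\alpha'\dot\phi^2+\frac14\beta_\xi\phi_\xi^2-C\br{\xi}^{-2}\phi^2$. Since $\phi$
vanishes near $\tau=\tau_-'$, integration in $\tau$ gives
$\|\phi\|+\|\phi_\tau\|\le C\|\dot\phi\|$. With the notation
$[\phi]=\|\phi\|+\|\phi_\tau\|+\|\br{\xi}^{-1}\phi_\xi\|$ we obtain
\begin{equation}
[\phi]^2\le C\|\br{\xi}^{-1}\phi\|^2+C\|L\phi\|\big([\phi]+\|\phi_\xi\|\big).
\label{pre}
\end{equation}

{\it Step 3: the term $\|\phi_\xi\|$.} Use (\ref{id3}) with $b=1$, together with
$c\le2$ and $\|\phi_\xi\|^2\le\|\phi\|\,\|\phi_{\xi\xi}\|$. This gives
$$
\delta^2\|\phi_{\xi\xi}\|^2\le2\|\phi\|\,\|\phi_{\xi\xi}\|+\|L\phi\|\,\|\phi\| .
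$$
Hence $\|\phi_{\xi\xi}\|\le2\delta^{-2}\|\phi\|+\|L\phi\|$, and
\begin{equation}
\|\phi_\xi\|\le C\big(\delta^{-1}\|\phi\|+\|L\phi\|\big).
\label{s3}
\end{equation}

{\it Step 4: the term $\|\br{\xi}^{-1}\phi\|$.} Let $J_d$ be convolution in the
space variable with a standard mollifier supported in $[-d,d]$. For $d\le1$,
$$
\|\br{\xi}^{-1}(\phi-J_d\phi)\|\le Cd\,\|\br{\xi}^{-1}\phi_\xi\| .
$$
The function $J_d\phi$ has zero Cauchy data and solves the wave equation
$$
(\pt_\tau^2-\pt_\xi^2)J_d\phi=J_dL\phi+\pt_\xi J_d\big((c-1)\phi_\xi\big)
+\delta^2\pt_\xi^4J_d\phi .
$$
The energy estimate for this equation and (\ref{c1}) give
$$
\|J_d\phi\|\le C\|L\phi\|+C(\ve d^{-1}+\delta^2d^{-4})[\phi].
$$
With $d=\ve^{1/2}$ we get
$\|\br{\xi}^{-1}\phi\|\le C\|L\phi\|+C\ve^{1/2}[\phi]$.

Insert this bound and (\ref{s3}) into (\ref{pre}). For small $\ve$ the result is
$[\phi]^2\le C\|L\phi\|^2+C\delta^{-1}\|L\phi\|\,[\phi]$, which proves the lemma.
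\end{proof}

By Lemma \ref{L5} the map $L\phi\mapsto\phi$ is well defined and bounded. Extend
it by continuity to the closure of $LC_0^\infty(\Pi')$, and by zero to the
orthogonal complement. Let $\cK$ be its adjoint. Then $(\cK g,L\phi)=(g,\phi)$
for all test functions. Since $L$ is formally symmetric,
\begin{equation}
L\cK g=g\ \text{ in }\mathcal D'(\Pi'),\qquad \|\cK g\|\le C\delta^{-1}\|g\| .
\label{K}
\end{equation}

\subsection{The case $\gamma<0$: the nonlinear equation}

The operator $L$ is smoothing inside the strip, and this compensates for the
derivatives in the nonlinear term. Let $Y^n$ be the space of functions on $\R^2$
with the norm
$$
\|R\|_n=\|(1-\pt_\tau^2+\pt_\xi^4)^{n/4}R\|_{L^2}.
$$
In this scale $\pt_\xi$ has order one and $\pt_\tau$ has order two. For even
$n\ge0$ the norm is equivalent to the sum of the $L^2$ norms of the derivatives
of order at most $n$. For $n>3/2$ the reciprocal of the Fourier weight is square
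integrable, so $Y^n$ is an algebra of bounded functions. In particular,
\begin{equation}
\|(R_\xi\widetilde R_\xi)_\xi\|_{n-2}\le C_n\|R\|_n\|\widetilde R\|_n,\qquad n\ge4 .
\label{alg}
\end{equation}

Let $\chi_1,\chi_2\in C_0^\infty(\tau_-',\tau_+')$, with $\chi_2=1$ near the
support of $\chi_1$. In the sense of distributions,
\begin{align*}
(\pt_\tau^2-\delta^2\pt_\xi^4-1)(\chi_1R)={}&\chi_1LR+(c\chi_1R)_{\xi\xi}
-(c_\xi\chi_1R)_\xi\\
&+2(\chi_1'R)_\tau-(\chi_1''+\chi_1)R .
\end{align*}
By the Fourier transform, the operator on the left has an inverse from
$Y^{n-2}$ to $Y^{n+2}$ of norm at most $\delta^{-2}$. Each derivative of $c$ is
bounded by a power of $1/\ve$. So for even $n\ge0$ there is $p_n$ such that
\begin{equation}
\|\chi_1R\|_{n+2}\le C\ve^{-p_n}\big(\|\chi_1LR\|_{n-2}+\|\chi_2R\|_n\big)
\label{reg}
\end{equation}
whenever the right-hand side is finite.

Fix $\chi_0\in C_0^\infty(\tau_-',\tau_+')$ equal to $1$ near $[\tau_-,\tau_+]$. By
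(\ref{K}) and by (\ref{reg}) with $n=0$ and $n=2$, there is $p$ such that
$\|\chi_0\cK g\|_4\le C\ve^{-p}\|g\|$. Consider the map
$$
g\mapsto-\ve^{-2}\rho-\ve^2a\,\pt_\xi\big(\pt_\xi(\chi_0\cK g)\big)^2
$$
in the ball $\|g\|\le2\ve^{-2}\|\rho\|$. The radius is $O(\ve^\infty)$, so by
(\ref{alg}) this map is a contraction of the ball for small $\ve$. Let $g$ be its
fixed point. Then $R=\chi_0\cK g$ solves (\ref{eqR}) in an open strip containing
$\tau_-\le\tau\le\tau_+$, and $\|R\|_4=O(\ve^\infty)$.

Now apply (\ref{alg}) and (\ref{reg}) for $n=4,6,\dots$, with nested cutoffs
supported in this open strip and equal to $1$ near $[\tau_-,\tau_+]$. Each step
loses a fixed power of $\ve$. Hence $R$ is smooth in $\Pi$ and is $O(\ve^\infty)$
there with all derivatives.

\subsection{Proof of Theorem \ref{T1}}

For every $\gamma$ we now have an exact solution $U=U_*+R$. Statement (iv)
follows from (\ref{Zb}) and (\ref{sum}). For $N=0$ the same formulas give
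$$
U=Z_0+W_0+O(\mu\vartheta^2).
$$
Statements (i) and (iii) follow from this and from (\ref{Z0}), (\ref{tails}) and
(\ref{W0b}), since $\sigma(T)=\tau$ for $T\ge\ell$.

For (ii), note that $\Box(Z_0+w_0)=F-G''$. At $T=T_-$ the function $Z_0+w_0$ has
the Cauchy data of $Z_0$, which are $O(\ve\br{X}^{-2})$. D'Alembert's formula
gives $Z_0+w_0=\Box^{-1}F+O(\ve)$. It remains to use (\ref{W0}), the boundedness
of $v^\pm_\tau$ and $\sigma(T)=\max(\tau,0)+O(\ve)$. \qed

\section{The solution after the breaking}

In this section we prove Theorem \ref{T2}. Here $\ell=1$ and $\mu=\ve$, and all
norms are taken in $X$ at fixed $T$. We use the first two terms of the forced
oscillations found in \cite{GKG}:
$$
Z=\psi(T)\Big(-\frac f{T^2}+\frac{3if+f''}{T^4}\Big)e^{iT^2/2}+\mathrm{c.c.},
\qquad G=F-\Box Z,\qquad W=U-Z .
$$
Direct differentiation gives $|G|\le C\br{X}^{-4}\br{T}^{-4}$ on $\R^2$. Since
$\int Z_T\,dX\to0$ as $|T|\to\infty$, the Fresnel integral gives
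$\frac12\iint G=h_0$.

\subsection{Global existence}

The function $W$ satisfies
$$
P(W)=g:=G-\ve^3\gamma Z_{XXXX}-\ve a(Z_X^2+2Z_XW_X)_X .
$$
Put
$$
\cN^2=\int(W_T^2+W_X^2+\ve^3\gamma W_{XX}^2)\,dX,\qquad
E=\cN^2-\frac{2\ve a}3\int W_X^3\,dX .
$$
Then $E'=2\int gW_T\,dX$. By (\ref{W0b}), (\ref{sum}) and Section 6.1 we have
$\cN\le C$ on $[T_-,T_+]$. The inequality
$\|W_X\|_{L^\infty}^2\le2\|W_X\|_{L^2}\|W_{XX}\|_{L^2}$ gives
$|E-\cN^2|\le C\ve^{1/4}\cN^3$. For $T\ge T_+$ we also have
$\|g\|_{L^2}\le CT^{-2}(1+\ve^{-1/2}\cN)$.

Since $\int_{T_+}^\infty T^{-2}dT=O(\ve)$, the bound $\cN\le\cN(T_+)+1$ on an
interval starting at $T_+$ implies $E=E(T_+)+O(\ve^{1/2})$ there. Hence it
implies $\cN^2=\cN(T_+)^2+O(\ve^{1/4})$, and by continuity it never fails. The
equation is semilinear in $H^2\times L^2$, so the solution is global, and
\begin{equation}
\|U_X\|_{L^2}+\|W_X\|_{L^2}\le C,\qquad T\ge T_- .
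\label{glob}
\end{equation}

\subsection{Persistence of the step}

Fix $T\ge T_+$, so that $T-T_-\le CT$ and $1\le C\ve T$. Put
$\Theta=h_0\mathbf 1_{\{|X|<T\}}$. By (\ref{eq}),
$$
W=W^{\rm free}+\Box^{-1}G-\ve a\,\Box^{-1}\pt_X(U_X^2)
-\ve^3\gamma\,\Box^{-1}\pt_XU_{XXX},
$$
where $W^{\rm free}$ is the free wave with the Cauchy data of $W$ at $T_-$. These
data are $O(\ve\br{X}^{-2})$, because all $W_n$ and $R$ have zero data. So
$\|W^{\rm free}\|_{L^1}\le C\ve T$.

The indicator functions of $\{|X-y|<T-s\}$ and $\{|X|<T\}$ differ in $L^1$ by at
most $2(|y|+|s|)$. The part of $\iint|G|$ over $s<T_-$ is $O(\ve^3)$. Therefore
$$
\|\Box^{-1}G-\Theta\|_{L^1}\le C+C\ve^3T\le C\ve T .
$$
By (\ref{dal}) and (\ref{glob}),
$$
\|\ve\,\Box^{-1}\pt_X(U_X^2)\|_{L^1}\le C\ve T,\qquad
\|\ve^3J_d\Box^{-1}\pt_XU_{XXX}\|_{L^2}\le C\ve^3Td^{-2}.
$$
The mollifier $J_d$ does not increase $L^1$ norms. Also
$\|W-J_dW\|_{L^2}\le Cd$, $\|\Theta-J_d\Theta\|_{L^1}\le Cd$ and
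$\|Z\|_{L^1}\le C$.

Take $d=\ve T^{1/3}$. Then $U-\Theta$ is the sum of a function of size
$O(\ve T)$ in $L^1$ and a function of size $O(\ve T^{1/3})$ in $L^2$. On
$[-2T,2T]$ the second function has $L^1$ norm $O(\ve T^{5/6})$. This proves
Theorem \ref{T2}. \qed

\section*{Concluding remarks}

The generation of finite amplitude waves predicted in \cite{GKG} takes place for
exact solutions, for either sign of the dispersion and for every phase
satisfying (\ref{res}). The series (\ref{series}) is a composite one. Its
coefficients depend on $\ve$ but are bounded uniformly, and after the leading
term each of them comes from a linear problem.

For $\gamma<0$ the construction selects the Cauchy data within a distance
$O(\ve^\infty)$ of those of $U_*$, and we claim neither uniqueness nor stability.
After the breaking Theorem \ref{T2} controls the step in the mean, and does not
describe the oscillations at its fronts. Resonances on a nonzero harmonic, where
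only one of $\omega\pm k$ vanishes, are not treated here.

\begin{thebibliography}{99}

\bibitem{GKG} N. Gorbatova, O. Kiselev, S. Glebov, Finite amplitude waves under a
small resonant driving force, arXiv:nlin/0512049.

\bibitem{Ilin} A. M. Il'in, {\it Matching of Asymptotic Expansions of Solutions of
Boundary Value Problems}, AMS, 1992.

\bibitem{KGL} O. M. Kiselev, S. G. Glebov, V. A. Lazarev, Resonant pumping in
nonlinear Klein--Gordon equation and solitary packets of waves,
arXiv:math-ph/0410041.

\bibitem{GK} S. G. Glebov, O. M. Kiselev, The forced KdV equation and passage
through resonance, preprint 2005/21, University of Potsdam.

\bibitem{GKT} S. Glebov, O. Kiselev, N. Tarkhanov, Slow passage through parametric
resonance for a weakly nonlinear dispersive wave, arXiv:0806.3338.

\bibitem{Sch} G. Schneider, The long wave limit for a Boussinesq equation, SIAM J.
Appl. Math. 58 (1998), 1237--1245.

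\bibitem{WW} C. E. Wayne, J. D. Wright, Higher order modulation equations for a
Boussinesq equation, arXiv:math/0207148.

\bibitem{HJ} Y. Hong, J. Jang, Long-time validity of the Korteweg--de Vries
approximation for the Boussinesq equation, arXiv:2609.30786.

\bibitem{HG} B. Harrop-Griffiths, On the long wave limit of the good Boussinesq
equation, arXiv:2610.24831.

\bibitem{BDS} R. Bauer, W.-P. D\"ull, G. Schneider, The KdV, the Burgers, and the
Whitham limit for a spatially periodic Boussinesq model, arXiv:1608.05632.

\bibitem{CL} C. Charlier, J. Lenells, On Boussinesq's equation for water waves,
arXiv:2204.02365.

\bibitem{LS} R. de la Llave, Y. Sire, An a posteriori KAM theorem for whiskered
tori in Hamiltonian partial differential equations with applications to some
ill-posed equations, arXiv:1602.03775.

\bibitem{CZ} A. Czechowski, P. Zgliczy\'nski, Rigorous numerics for PDEs with
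indefinite tail: existence of a periodic solution of the Boussinesq equation with
time-dependent forcing, arXiv:1504.04535.

\bibitem{Mor} C. S. Morawetz, Time decay for the nonlinear Klein--Gordon equation,
Proc. Roy. Soc. London A 306 (1968), 291--296.

\bibitem{Kato} T. Kato, On the Cauchy problem for the (generalized) Korteweg--de
Vries equation, Adv. Math. Suppl. Stud. 8 (1983), 93--128.

\bibitem{Hor} L. H\"ormander, {\it Linear Partial Differential Operators},
Springer, 1963.

\bibitem{Hor2} L. H\"ormander, {\it Lectures on Nonlinear Hyperbolic Differential
Equations}, Springer, 1997.

\end{thebibliography}

\end{document}
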